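# An elementary proof of the signed Weyl law for the Neumann–Poincaré operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyanishi and Rozenblum found the asymptotics of the positive and of the negative eigenvalues of the Neumann–Poincaré operator on a smooth surface in $\mathbb R^3$. We give a short, self-contained proof that uses no pseudodifferential operators and no earlier Weyl law. With one additional classical inequality, the proof extends to $C^{1,1}$ surfaces, for which those authors conjectured the same asymptotics.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain with boundary $\Gamma$, not necessarily connected, and outer unit normal $\nu$. Write $dx,dy$ for surface measure. The Neumann–Poincaré operator on $L^2(\Gamma)$ is

$$K\psi(x)=\frac1{4\pi}\int_\Gamma\frac{\langle y-x,\nu(y)\rangle}{|x-y|^3}\,\psi(y)\,dy .$$

On the surfaces considered here, $K$ is compact and has real spectrum, but in general it is not self-adjoint. Let $\lambda_j^\pm$ be the positive eigenvalues of $\pm K$, let $\lambda_j$ be the moduli of all nonzero eigenvalues, and let $s_j$ be the singular values. Each sequence is nonincreasing, counts multiplicities, and is continued by zeros if it is finite.

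The principal curvatures $k_1,k_2$ are the eigenvalues of $-d\nu$, so they are negative on a sphere. With $u_\pm=\max(\pm u,0)$, put

$$A_\pm=\frac1{128\pi^2}\int_\Gamma\int_0^{2\pi}\big[(k_1(x)\cos^2\theta+k_2(x)\sin^2\theta)_\mp\big]^2\,d\theta\,dx .$$

**Theorem 1.** *Let $\Gamma$ be $C^\infty$, or merely $C^{2,\alpha}$ with $0<\alpha\le1$. Then*

$$\lim_{j\to\infty} j^{1/2}\lambda_j^\pm=A_\pm^{1/2},\qquad \lim_{j\to\infty} j^{1/2}\lambda_j=\lim_{j\to\infty} j^{1/2}s_j=(A_++A_-)^{1/2}. \tag{1}$$

*Moreover,*

$$A_++A_-=\frac{3W(\Gamma)-2\pi\chi(\Gamma)}{128\pi}, \tag{2}$$

*where $W(\Gamma)=\int_\Gamma H^2\,dx$ is the Willmore energy, $H=(k_1+k_2)/2$, and $\chi$ is the Euler characteristic.*

**Theorem 2.** *The limits (1) also hold when $\Gamma$ is $C^{1,1}$, with the curvatures defined almost everywhere.*

### Previous work

Miyanishi [9] obtained the asymptotics of $\lambda_j$ and $s_j$ for $C^{2,\alpha}$ surfaces and conjectured the signed law. Miyanishi and Rozenblum [10, Theorems 1.1 and 1.4] proved Theorem 1 for $C^\infty$ surfaces, and in [10, §5.4] they conjectured the extension to $C^{1,1}$.

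Their proof represents $K$ as a pseudodifferential operator and symmetrizes it using complex powers of the single layer operator. It then applies the Birman–Solomyak Weyl law for operators of negative order [2] in charts, and patches the charts together.

The main analytic work lies in that Weyl law. Ponge [11, 12] has given softer proofs of it on closed smooth manifolds. These rest on the pseudodifferential calculus and on spectral asymptotics for elliptic operators. Related general theorems for integral operators are due to Widom [15], Birman and Solomyak [1], and Rozenblum and Tashchiyan [13]. Ji, Kawagoe and Miyanishi [5] recently sharpened the remainder in the signed law by microlocal methods, for smooth surfaces of positive Gaussian curvature under a nonperiodicity assumption.

### What is new

The main contribution is the proof of Theorem 1, which uses none of the results above. It has two parts.

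1. An explicit matrix formula gives a self-adjoint operator that has the same nonzero eigenvalues as $K$ and differs from $(K+K^*)/2$ by a Hilbert–Schmidt operator.
2. We cut the kernel of $(K+K^*)/2$ at distance $h$ from the diagonal. The far part has few large singular values. The rescaled traces of powers of the near part converge by dominated convergence.

There is no symbolic calculus, no Tauberian theorem, and no patching of local spectral problems. Theorem 2 is, to my knowledge, new. It is proved separately in Section 6. The finiteness of the negative spectrum for strictly convex surfaces, a further result of [10], is not treated here.

Several ingredients are borrowed. The method of moments is that of Kac, Murdock and Szegő [6]. Bounding eigenvalues by piecewise approximation of a kernel goes back to Weyl [14]. Passing to the limit in asymptotic coefficients is a standard device of Birman and Solomyak. Miyanishi [9] observed and used the fact that $K^*-K$ is Hilbert–Schmidt; we reprove it.

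## 2. Standard facts

**Counting functions.** For a compact operator $X$, let $N(s,X)$ be the number of singular values greater than $s>0$. If $X$ is self-adjoint, let $N_\pm(s,X)$ be the number of eigenvalues of $\pm X$ greater than $s$. The min–max principle gives

$$N(s+t,X+Y)\le N(s,X)+N(t,Y),\qquad N_\pm(s+t,X+Y)\le N_\pm(s,X)+N(t,Y), \tag{3}$$

the second for self-adjoint $X,Y$. For $F$ of finite rank it also gives

$$N(s,X)\le \operatorname{rank}F+s^{-2}\|X-F\|_2^2, \tag{4}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Call a compact operator $Y$ *negligible* if $N(s,Y)=o(s^{-2})$ as $s\to0$. By (4), Hilbert–Schmidt operators are negligible. By (3), sums of negligible operators are negligible. Taking $t=\varepsilon s$ in (3) shows that a negligible perturbation does not change $\lim s^2N(s,X)$. In the self-adjoint case it does not change $\lim s^2N_\pm(s,X)$ either.

**Geometry.** Let $\Gamma$ be $C^{1,1}$. There is $r_0>0$ such that, for each $x\in\Gamma$, the map

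$$\gamma_x(z)=x+z+f_x(z)\nu(x),\qquad z\in T_x\Gamma,\quad |z|<r_0,$$

parametrizes a piece of $\Gamma$ containing $\{y\in\Gamma:|y-x|<r_0\}$. Here $f_x(0)=0$, $\nabla f_x(0)=0$, and $\nabla f_x$ is Lipschitz uniformly in $x$. The area element and the normal are

$$J_x=(1+|\nabla f_x|^2)^{1/2},\qquad \nu\circ\gamma_x=(\nu(x)-\nabla f_x)/J_x .$$

We identify $T_x\Gamma$ with $\mathbb R^2$ by a measurable choice of orthonormal bases. Constants $C$ are independent of the points and small parameters involved.

We have $|\gamma_x(z)-\gamma_x(w)|\ge|z-w|$ and $|\langle y-x,\nu(x)\rangle|\le C|x-y|^2$. For $0<\delta\le1$, the surface can be partitioned into at most $C\delta^{-2}$ cells of diameter at most $\delta$. A ball of radius $\rho$ meets $\Gamma$ in area at most $C\rho^2$, so summing over dyadic shells gives

$$\int_{|x-y|<h}\frac{dy}{|x-y|}\le Ch,\qquad \int_\Gamma\frac{dy}{\max(|x-y|,h)^4}\le \frac C{h^2}. \tag{5}$$

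By Schur's test, a kernel bounded by $C/|x-y|$ and vanishing for $|x-y|\ge h$ defines an operator of norm $O(h)$. Hence every kernel bounded by $C/|x-y|$, including that of $K$, defines a compact operator.

**Plemelj's identity.** The single layer operator $S$ on $L^2(\Gamma)$, with kernel $(4\pi|x-y|)^{-1}$, is compact, positive and injective, and

$$KS=SK^*. \tag{6}$$

These are classical consequences of Green's formula and the jump relations; see [7, 8]. We need nothing else from potential theory.

## 3. Reduction to a self-adjoint operator

**Lemma 3.** *If $B=K^*-K$ is Hilbert–Schmidt, there is a self-adjoint operator $T$ with $\|T-K\|_2\le\|B\|_2$ whose nonzero eigenvalues are those of $K$, with the same multiplicities.*

*Proof.* Let $P=S^{1/2}$. Take matrices in an orthonormal basis $(e_i)$ with $Pe_i=\omega_ie_i$ and $\omega_i>0$. Define $X$ by

$$X_{ij}=\frac{\omega_i}{\omega_i+\omega_j}\,B_{ij}. \tag{7}$$

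Then $\|X\|_2\le\|B\|_2$. The compact operator $T=K+X$ has the Hermitian matrix

$$T_{ij}=\frac{\omega_jK_{ij}+\omega_i\overline{K_{ji}}}{\omega_i+\omega_j}.$$

Identity (6) says that $\omega_j^2K_{ij}=\omega_i^2\overline{K_{ji}}$. Therefore $\omega_iT_{ij}=K_{ij}\omega_j$. Thus $PT=KP$ and, taking adjoints, $TP=PK^*$.

For $\lambda\ne0$ and a fixed integer $k\ge1$, write $d_Y(\lambda)=\dim\ker(Y-\lambda)^k$. Since $P$ is injective, the two relations and the Fredholm alternative give

$$d_T(\lambda)\le d_K(\lambda)=d_{K^*}(\bar\lambda)\le d_T(\bar\lambda)=d_T(\lambda).$$

So both geometric and algebraic multiplicities agree. ∎

## 4. The Weyl law for a Hermitian kernel

**Proposition 4.** *Let $\Gamma$ be $C^{1,1}$. Let $L$ have kernel $L(x,y)=b(x,y)/|x-y|^2$, where $b$ is Lipschitz on $\Gamma\times\Gamma$, $b(x,x)=0$, and $b(y,x)=\overline{b(x,y)}$. Suppose that for almost every $x$ there is a real, continuous, $\pi$-periodic function $q_x$ such that*

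$$\lim_{h\downarrow0}h\,L\big(\gamma_x(hz),\gamma_x(hw)\big)=\frac{q_x(\theta)}r \quad\text{whenever } z-w=r(\cos\theta,\sin\theta),\ r>0. \tag{8}$$

*Then*

$$\lim_{s\to0}s^2N_\pm(s,L)=\frac12\int_\Gamma\int_0^{2\pi}[q_x(\theta)_\pm]^2\,d\theta\,dx .$$

*Proof.* Replacing $L$ by $-L$, it suffices to treat $N_+$. The hypotheses give $|b(x,y)|\le C|x-y|$, and hence $|L(x,y)|\le C/|x-y|$ and $|q_x|\le C$.

Put $\phi(r)=(1-r^2)_+$. For $0<h\le 1$, split $L=L_h+R_h$, where

$$L_h(x,y)=L(x,y)\,\phi(|x-y|/h).$$

The flat model of $L_h$ at $x$, in polar coordinates $(r,\theta)$ for $z$, and its Fourier transform are

$$\ell_x(z)=\frac{q_x(\theta)\phi(r)}r,\qquad \sigma_x(\xi)=\int_{\mathbb R^2}\ell_x(z)e^{-\mathrm i z\cdot\xi}\,dz .$$

The functions $\sigma_x$ are uniformly bounded. They are real because $\ell_x$ is real and even. For $t>0$ set

$$V(t)=\frac1{4\pi^2}\int_\Gamma\operatorname{area}\{\xi:\sigma_x(\xi)>t\}\,dx .$$

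**Step 1: the far part.** We claim that

$$N(s,R_h)\le\frac C{sh}\qquad(0<s\le h). \tag{9}$$

The kernel of $R_h$ is $b/M^2$, where $M(x,y)=\max(|x-y|,h)$. Suppose $|x-x'|\le\delta\le h$. Then $M(x,y)$ and $M(x',y)$ differ by at most $\delta$, and their ratio lies in $[\frac12,2]$. Since $b$ is Lipschitz and $|b|\le CM$,

$$|R_h(x,y)-R_h(x',y)|\le C\delta\,M(x,y)^{-2}.$$

Partition $\Gamma$ into at most $C\delta^{-2}$ cells of diameter at most $\delta$, and choose a point in each. Let $F$ have kernel $R_h(x',y)$, where $x'$ is the point chosen in the cell of $x$. Then $\operatorname{rank}F\le C\delta^{-2}$, and $\|R_h-F\|_2^2\le C\delta^2/h^2$ by (5). Taking $\delta=\sqrt{sh}$ in (4) proves (9).

**Step 2: the near part.** We claim that, for all but countably many $t>0$,

$$\lim_{h\to0}h^2N_+(th,L_h)=V(t). \tag{10}$$

Fix an integer $m\ge4$, let $mh<r_0$, and consider

$$I_m(h)=\int_{\Gamma^m}L_h(x,x_1)L_h(x_1,x_2)\cdots L_h(x_{m-1},x)\,dx_1\cdots dx_{m-1}\,dx .$$

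The integrand vanishes unless every $x_i$ is within $mh$ of $x$. We may therefore substitute $x_i=\gamma_x(hz_i)$. With $z_0=z_m=0$, this gives

$$h^{2-m}I_m(h)=\int_\Gamma\int\prod_{i=1}^m\Big[h\,L_h\big(\gamma_x(hz_{i-1}),\gamma_x(hz_i)\big)J_x(hz_i)\Big]\,dz_1\cdots dz_{m-1}\,dx ,$$

where the inner integral is over $|z_i|<r_0/h$.

By (8), the $i$th factor tends almost everywhere to $\ell_x(z_{i-1}-z_i)$. Its modulus is at most $Cg(z_{i-1}-z_i)$, where $g(z)=|z|^{-1}\mathbf 1_{|z|<1}$. Since $g\in L^1\cap L^{4/3}$, Young's inequality shows that the convolution powers $g^{*k}$ lie in $L^2$ for all $k\ge2$. Hence

$$\int\prod_{i=1}^m g(z_{i-1}-z_i)\,dz_1\cdots dz_{m-1}=\langle g^{*2},g^{*(m-2)}\rangle<\infty .$$

In particular, $I_m(h)$ converges absolutely. The case $m=4$ shows that $L_h^2$ is Hilbert–Schmidt. So $L_h^m=L_h^2L_h^{m-2}$ is a product of two Hilbert–Schmidt operators, and its trace is $I_m(h)$. Dominated convergence and Plancherel's theorem now give

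$$h^2\operatorname{tr}\big[(L_h/h)^m\big]\longrightarrow\int_\Gamma\langle\ell_x^{*2},\ell_x^{*(m-2)}\rangle\,dx=\frac1{4\pi^2}\int_\Gamma\int_{\mathbb R^2}\sigma_x(\xi)^m\,d\xi\,dx . \tag{11}$$

Let $\mu_h$ be $h^2$ times the counting measure of the nonzero eigenvalues of $L_h/h$. Let $\mu$ be the image of $(4\pi^2)^{-1}d\xi\,dx$ under $(x,\xi)\mapsto\sigma_x(\xi)$, restricted to $\mathbb R\setminus\{0\}$.

Since $\|L_h\|\le Ch$, the finite positive measures $u^4\,d\mu_h(u)$ and $u^4\,d\mu(u)$ are supported in one bounded interval. By (11), every moment of the first converges to the corresponding moment of the second. The Weierstrass approximation theorem then gives weak convergence. Integrating $u^{-4}\mathbf 1_{u>t}$ proves (10) whenever $t$ is not one of the countably many atoms of $\mu$.

**Step 3: the constant.** We claim that

$$\lim_{t\to0}t^2V(t)=\frac12\int_\Gamma\int_0^{2\pi}[q_x(\theta)_+]^2\,d\theta\,dx . \tag{12}$$

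The one-dimensional Fourier transform of $\phi$ is $\hat\phi(v)=4(\sin v-v\cos v)/v^3$. It satisfies $|\hat\phi(v)|\le C/(1+v^2)$ and $\int_{\mathbb R}\hat\phi=2\pi\phi(0)=2\pi$.

Write $\xi=\rho(-\sin\beta,\cos\beta)$, so that $z\cdot\xi=r\rho\sin(\theta-\beta)$. Integrate in polar coordinates, joining opposite rays, and then substitute $v=\rho u$:

$$\sigma_x(\xi)=\int_{-\pi/2}^{\pi/2}q_x(\beta+u)\,\hat\phi(\rho\sin u)\,du=\frac1\rho\int_{|v|<\pi\rho/2}q_x\Big(\beta+\frac v\rho\Big)\,\hat\phi\Big(\rho\sin\frac v\rho\Big)\,dv .$$

On this range $|\rho\sin(v/\rho)|\ge2|v|/\pi$, so the last integrand is bounded by $C/(1+v^2)$. It follows that

$$|\sigma_x(\xi)|\le \frac C\rho,\qquad \lim_{t\to0}\frac{\sigma_x(\xi/t)}t=\frac{2\pi q_x(\beta)}\rho .$$

By scaling,

$$t^2V(t)=\frac1{4\pi^2}\int_\Gamma\operatorname{area}\{\xi:\ t^{-1}\sigma_x(\xi/t)>1\}\,dx .$$

These sets all lie in the disc $\rho\le C$. Outside the origin and the null curve $\rho=2\pi q_x(\beta)$, their indicators converge to the indicator of $\{\rho<2\pi q_x(\beta)\}$. That region has area $2\pi^2\int_0^{2\pi}[q_x(\beta)_+]^2d\beta$. Dominated convergence proves (12).

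**Step 4: conclusion.** Fix $t\in(0,1)$ for which (10) holds, and put $\varepsilon=\sqrt t$. By (3),

$$N_+\big((1+\varepsilon)th,L\big)-N(\varepsilon th,R_h)\le N_+(th,L_h)\le N_+\big((1-\varepsilon)th,L\big)+N(\varepsilon th,R_h).$$

By (9), $(th)^2N(\varepsilon th,R_h)\le C\sqrt t$. Multiply the inequalities by $(th)^2$ and let $h\to0$. Then (10) gives

$$\limsup_{s\to0}s^2N_+(s,L)\le(1+\sqrt t)^2\big(t^2V(t)+C\sqrt t\big),$$

$$\liminf_{s\to0}s^2N_+(s,L)\ge(1-\sqrt t)^2\big(t^2V(t)-C\sqrt t\big).$$

Let $t\to0$ through values for which (10) holds, and apply (12). ∎

## 5. Proof of Theorem 1

The operators $L=(K+K^*)/2$ and $B=K^*-K$ have kernels

$$L(x,y)=\frac{\langle x-y,\nu(x)-\nu(y)\rangle}{8\pi|x-y|^3},\qquad B(x,y)=\frac{\langle x-y,\nu(x)+\nu(y)\rangle}{4\pi|x-y|^3}.$$

**Proposition 4 applies to $L$.** Here $8\pi b(x,y)=\langle e,\nu(x)-\nu(y)\rangle$, where $e=(x-y)/|x-y|$. This function is real, symmetric, and tends to zero on the diagonal. If $e'=(x'-y)/|x'-y|$, then $|e-e'|\le2|x-x'|/|x-y|$. Since $\nu$ is Lipschitz,

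$$8\pi|b(x,y)-b(x',y)|\le|e-e'|\,|\nu(x)-\nu(y)|+|\nu(x)-\nu(x')|\le C|x-x'| .$$

By symmetry, $b$ is Lipschitz in both variables.

Let $Q$ be the Hessian of $f_x$ at $0$. Its eigenvalues are $k_1(x),k_2(x)$. For fixed $z$,

$$\gamma_x(hz)=x+hz+\tfrac12h^2\langle Qz,z\rangle\nu(x)+o(h^2),\qquad \nu(\gamma_x(hz))=\nu(x)-hQz+o(h). \tag{13}$$

Hence the limit in (8) equals $-\langle Q(z-w),z-w\rangle/(8\pi|z-w|^3)$. Measuring $\theta$ from a principal direction, we have

$$q_x(\theta)=-\frac{k_1(x)\cos^2\theta+k_2(x)\sin^2\theta}{8\pi}.$$

Proposition 4 therefore gives

$$\lim_{s\to0}s^2N_\pm(s,L)=A_\pm . \tag{14}$$

**$B$ is Hilbert–Schmidt.** For $y=\gamma_x(z)$,

$$\langle y-x,\nu(x)+\nu(y)\rangle=f_x(z)+\frac{f_x(z)-z\cdot\nabla f_x(z)}{J_x(z)}=2f_x(z)-z\cdot\nabla f_x(z)+O(|z|^4).$$

The quadratic Taylor terms cancel, so this is $O(|z|^{2+\alpha})$ uniformly in $x$. Thus $|B(x,y)|\le C|x-y|^{\alpha-1}$, which is square integrable on $\Gamma\times\Gamma$.

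**The asymptotics.** Take $T$ from Lemma 3. Both $K-L=-B/2$ and $T-L=(T-K)-B/2$ are negligible. So (14) yields

$$s^2N_\pm(s,T)\to A_\pm,\qquad s^2N(s,T)\to A_++A_-,\qquad s^2N(s,K)\to A_++A_- .$$

These are the counting functions of $(\lambda_j^\pm)$, $(\lambda_j)$ and $(s_j)$, respectively. For a sequence $a_j\downarrow0$ and $A\ge0$, the relation $s^2\#\{j:a_j>s\}\to A$ is equivalent to $ja_j^2\to A$. This proves (1), including the case of a vanishing coefficient.

Finally,

$$\int_0^{2\pi}(k_1\cos^2\theta+k_2\sin^2\theta)^2\,d\theta=\frac{3\pi}4(k_1^2+k_2^2)+\frac\pi2k_1k_2=\pi(3H^2-k_1k_2).$$

The Gauss–Bonnet formula $\int_\Gamma k_1k_2\,dx=2\pi\chi(\Gamma)$ gives (2). ∎

The two corollaries in [10] follow at once. Both curvatures are negative at a point of $\Gamma$ farthest from the origin, so $A_+>0$ and there are infinitely many positive eigenvalues. If a principal curvature is positive somewhere, then $A_->0$ and there are infinitely many negative eigenvalues.

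## 6. Extension to $C^{1,1}$ surfaces

This section is not needed for Theorem 1. It uses one further classical result, in which $\|\cdot\|_p$ is the Schatten norm.

**Macaev's theorem** [4, Chapter III, §6]. *For $1<p<\infty$, the map that replaces all entries of an $n\times n$ matrix on and below the diagonal by zero is bounded for $\|\cdot\|_p$, uniformly in $n$.*

*Proof of Theorem 2.* The normal $\nu$ is Lipschitz, so it is differentiable at almost every $x$ by Rademacher's theorem. At such a point $f_x$ is twice differentiable at $0$, and (13) holds with $Q$ symmetric. The proof of (14) therefore applies unchanged. It remains to show that $B$ is negligible and that (7) defines a negligible operator.

**$B$ is negligible.** We apply Proposition 4 to the self-adjoint operator $\mathrm iB$. Put $a(x,y)=\langle x-y,\nu(x)+\nu(y)\rangle$. Then $|a(x,y)|\le C|x-y|^2$, and the function $b$ is now $\mathrm i\,a(x,y)/(4\pi|x-y|)$.

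Let $r=|x-y|\ge r'=|x'-y|>0$ and $d=|x-x'|\le2r$. Each term on the right of

$$a(x,y)-a(x',y)=\langle x-y,\nu(x)-\nu(x')\rangle+2\langle x-x',\nu(x')\rangle+\langle x-x',\nu(y)-\nu(x')\rangle$$

is $O(dr)$. Hence

$$\Big|\frac{a(x,y)}r-\frac{a(x',y)}{r'}\Big|\le Cd+|a(x',y)|\frac d{rr'}\le Cd .$$

By antisymmetry, $b$ is Lipschitz in both variables. By (13) and the symmetry of $Q$,

$$a\big(\gamma_x(hz),\gamma_x(hw)\big)=h^2\big[\langle Qz,z\rangle-\langle Qw,w\rangle-\langle z-w,Q(z+w)\rangle\big]+o(h^2)=o(h^2).$$

So (8) holds with $q_x=0$, and Proposition 4 gives $N(s,B)=o(s^{-2})$.

**The multiplier in (7) is bounded on Schatten classes.** Let $\Phi$ multiply the $(i,j)$ entry of a matrix by $\omega_i/(\omega_i+\omega_j)$. Its boundedness for $1<p<\infty$ is known from Davies [3]. Here is a short derivation.

Take independent exponential random variables $E_1,\dots,E_n$ with rates $\omega_1,\dots,\omega_n$. For $i\neq j$, we have $\mathbb P(E_i<E_j)=\omega_i/(\omega_i+\omega_j)$. Keeping only the entries with $E_i<E_j$ is a triangular truncation in a permuted basis. On $n\times n$ matrices, $\Phi$ is the expectation of this truncation plus half the projection onto the diagonal, which is a contraction. Macaev's theorem and the density of finite matrices give $\|\Phi Y\|_p\le C_p\|Y\|_p$.

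**Formula (7) defines a negligible operator.** For $s>0$, split the singular value decomposition of $B$ as $B'+B''$, where $B'$ contains the singular values greater than $s$. Since $N(u,B)=o(u^{-2})$,

$$\|B'\|_{3/2}^{3/2}=s^{3/2}N(s,B)+\frac32\int_s^\infty u^{1/2}N(u,B)\,du=o(s^{-1/2}),$$

$$\|B''\|_3^3\le3\int_0^su^2N(u,B)\,du=o(s).$$

Thus $X=\Phi B'+\Phi B''$ is a compact operator with matrix (7). By (3) and the bound $N(s,Y)\le s^{-p}\|Y\|_p^p$,

$$N(2s,X)\le Cs^{-3/2}\|B'\|_{3/2}^{3/2}+Cs^{-3}\|B''\|_3^3=o(s^{-2}).$$

Apart from its norm estimate, the proof of Lemma 3 used only the compactness of $X$. So $T=K+X$ is self-adjoint and has the same nonzero eigenvalues as $K$, with multiplicities. Both $T-L$ and $K-L$ are negligible, and (1) follows from (14) as in Section 5. ∎

## References

1. M. Sh. Birman and M. Z. Solomyak, *Asymptotic behavior of the spectrum of weakly polar integral operators*, Math. USSR-Izv. 4 (1970), 1151–1168.
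2. M. Sh. Birman and M. Z. Solomyak, *Asymptotic behavior of the spectrum of pseudodifferential operators with anisotropically homogeneous symbols*, Vestnik Leningrad. Univ. 13 (1977), 13–21.
3. E. B. Davies, *Lipschitz continuity of functions of operators in the Schatten classes*, J. London Math. Soc. (2) 37 (1988), 148–157.
4. I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, Amer. Math. Soc., 1970.
5. Y.-G. Ji, D. Kawagoe and Y. Miyanishi, *Precise eigenvalue asymptotics for electrostatic layer potential operators*, arXiv:2611.22269.
6. M. Kac, W. L. Murdock and G. Szegő, *On the eigen-values of certain Hermitian forms*, J. Rational Mech. Anal. 2 (1953), 767–800.
7. D. Khavinson, M. Putinar and H. S. Shapiro, *Poincaré's variational problem in potential theory*, Arch. Ration. Mech. Anal. 185 (2007), 143–184.
8. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge Univ. Press, 2000, Chapters 6–8.
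9. Y. Miyanishi, *Weyl's law for the eigenvalues of the Neumann–Poincaré operators in three dimensions: Willmore energy and surface geometry*, arXiv:1806.03657.
10. Y. Miyanishi and G. Rozenblum, *Eigenvalues of the Neumann–Poincaré operator in dimension 3: Weyl's law and geometry*, St. Petersburg Math. J. 31 (2020), 371–386. Numbering follows arXiv:1812.00582.
11. R. Ponge, *Connes' integration and Weyl's laws*, arXiv:2107.01242.
12. R. Ponge, *A noncommutative geometric approach to Birman–Solomyak's Weyl laws, with applications to Connes' trace theorem*, arXiv:2612.02054.
13. G. Rozenblum and G. Tashchiyan, *Eigenvalue asymptotics for potential type operators on Lipschitz surfaces*, Russ. J. Math. Phys. 13 (2006), 326–339.
14. H. Weyl, *Das asymptotische Verteilungsgesetz der Eigenwerte linearer partieller Differentialgleichungen*, Math. Ann. 71 (1912), 441–479.
15. H. Widom, *Asymptotic behavior of the eigenvalues of certain integral equations*, Trans. Amer. Math. Soc. 109 (1963), 278–295.
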